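\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Conn}{\mathcal{C}}
\newcommand{\tO}{\widetilde{O}}

\title{Approximating Zero-Free Partition Functions by Random Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao, Yin and Zhang proved that a classical or quantum partition function of a
bounded-degree local Hamiltonian can be approximated in deterministic polynomial
time wherever it is zero-free. We give a short, self-contained proof of their
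theorem and of its abstract version for dependency graphs, with running times at
least as good as theirs. The proof deletes terms of the Hamiltonian at random
and evaluates one expectation in two ways. This writes the truncated logarithm
of the partition function as an explicit integer combination of the logarithms
for small connected subsystems.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ sites, each carrying a $q$-dimensional Hilbert space, and a
Hamiltonian $H=\sum_{j=1}^m H_j$ in which every term acts on a few sites. Its
\emph{partition function} at \emph{inverse temperature} $\beta$ is
\[
  Z_H(\beta)=\Tr[\exp(-\beta H)].
\]
Diagonal terms give the classical partition function
$\sum_{\sigma\in[q]^n}\exp(-\beta H(\sigma))$.

In a region without complex zeros, Barvinok's method~\cite{Bar16} approximates
such a function from the first $O(\log n)$ Taylor coefficients of its logarithm.
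Computing these coefficients directly takes quasi-polynomial time. Patel and
Regts~\cite{PR17} reduced this to polynomial time for a class of graph
polynomials on bounded-degree graphs, and Liu, Sinclair and
Srivastava~\cite{LSS19} treated hypergraphs. For quantum systems, Harrow,
Mehraban and Soleimanifar~\cite{HMS20} obtained a quasi-polynomial algorithm from
zero-freeness, and Mann and Helmuth~\cite{MH21} a polynomial one at high
temperature. Yao, Yin and Zhang~\cite{YYZ22} then showed that zero-freeness
alone gives polynomial time.

The work in all the polynomial-time algorithms lies in computing the
coefficients. The proofs in~\cite{PR17,LSS19,YYZ22} attach an auxiliary weight
to every subgraph by a Newton-type recursion and show, following Csikv\'ari and
Frenkel~\cite{CF16}, that the weight vanishes on disconnected subgraphs. Cluster
expansions~\cite{HPR20,MH21} obtain connected weights from Ursell functions.
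Bencs and Regts~\cite{BR25} use a recursion for ratios of partition functions,
developed separately for several classical models. The shortest general argument
we know, and the closest to ours, is the finite cluster method of statistical
physics~\cite{SEHH66,RBS06}; see~\cite{PEPS26} for a recent algorithmic use. It
defines the weights by inclusion--exclusion, shows that they vanish on
disconnected sets and on large sets, and needs a separate count of connected
sets, such as the one in~\cite{BCKL13}.

\subsection{Our results}
We give a proof that needs no such auxiliary weights and no cancellation
argument. Call $H$ a \emph{$(k,d)$-Hamiltonian} if each term acts on at most $k$
sites and each site is acted on by at most $d$ terms.

\begin{theorem}[Theorem~\ref{thm:quantum}, informal]
Fix $q,k,d$ and a good complex region $\Omega$. For $(k,d)$-Hamiltonians with
$|\log Z_H|\le\mathrm{poly}(n)$ on $\Omega$, the value of $Z_H$ at an interior
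point of $\Omega$ can be approximated in deterministic polynomial time.
\end{theorem}

The formal statement allows a tensorized measurement, as in~\cite{YYZ22}. We
also recover the abstract theorems of that paper (Theorem~\ref{thm:abstract}).
Both results come from one identity.

\begin{theorem}[Theorem~\ref{thm:main}, informal]
Let $f_U$ be the normalized partition function of the subsystem $U$. Up to order
$L$ in the inverse temperature, the logarithm for the whole system equals
\[
  \sum_{\substack{S\text{ connected}\\ 1\le |S|\le L}}
  \Biggl(\,\sum_{j=0}^{L-|S|}(-1)^j\binom{|\partial S|}{j}\Biggr)\log f_S ,
\]
where $S$ ranges over sets of terms and $\partial S$ is the set of other terms
that overlap a term of $S$.
\end{theorem}

To see this, keep each term independently with probability $t$. The expected
truncated logarithm is a polynomial of degree at most $L$ in $t$, so its value
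at $t=1$ is determined by its expansion to order $L$ at $t=0$. Only components
with at most $L$ terms contribute to that expansion. The same experiment also
bounds the number of such components. The resulting algorithm evaluates each
small connected subsystem once and adds up the answers.

The ingredients are classical. Summing over the components of a random subgraph
is the perimeter method for percolation~\cite{SE64}, and expansions in the
density are standard for dilute spin systems; see, for example,~\cite{SC01}.
Counting connected sets by percolation is an argument we take from
Kesten~\cite{Kes82}. Rearranging a linked-cluster sum into one weighted sum of
unsubtracted cluster values is also a known device~\cite{BGH24,Raj26}. The
identity above can be reached that way too, so we claim no priority for the
identity itself. Our contribution is its direct derivation and the resulting
proof of the theorems of~\cite{YYZ22}.

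\section{Preliminaries}

As in~\cite{YYZ22}, we count exact operations on complex numbers. The parameters
$q,k,d,\alpha,b,\gamma,\delta$ are constants. The notation $\tO(\cdot)$ hides
factors polynomial in $\log n$, the degree bound $\Delta$, and the truncation
order $L$, which will be $O(\log(M/\eps))$.

\subsection{Graphs and power series}
Let $G=(V,E)$ be a graph with degrees at most $\Delta$, where $\Delta\ge1$. For
$S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ with a
neighbor in $S$. Two sets are \emph{separated} if they are disjoint and no edge
joins them. A set $S$ is \emph{connected} if it is nonempty and $G[S]$ is
connected. We write $\Conn_K$ for the collection of connected sets of size at
most $K$.

A function of $U\subseteq V$ has \emph{degree at most $D$} if it is a polynomial
of degree at most $D$ in the indicators $y_v=\mathbf 1[v\in U]$. Since
$y_v^2=y_v$, it is then a linear combination of monomials $\prod_{v\in W}y_v$
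with $|W|\le D$.

We write $[z^\ell]f$ for a coefficient of a power series $f$. If $f(0)=1$, then
\begin{equation}\label{eq:log}
  \log f=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(f-1)^j .
\end{equation}
Products, logarithms, exponentials and compositions modulo $z^{L+1}$ take
$\mathrm{poly}(L)$ time.

\subsection{Approximation of non-vanishing functions}
Let $\mathbb D$ be the open unit disc. The next two definitions are
from~\cite{YYZ22}.

\begin{definition}[zero-freeness]
Let $\Omega\ni0$ be a simply connected region. An entire function $f$ with
$f(0)>0$ is \emph{$M$-zero-free} on $\Omega$ if it does not vanish there and
$|\log f|\le M$ on $\Omega$, for the branch that is real at $0$.
\end{definition}

\begin{definition}[good region]
For $\gamma\ge1$, such a region $\Omega$ is \emph{$\gamma$-good} if each
$x\in\Omega$ comes with a point $z_x\in\mathbb D$ and a holomorphic map
$h_x:\mathbb D\to\Omega$ such that $h_x(0)=0$, $h_x(z_x)=x$, and $[z^\ell]h_x$ is
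computable in time $\gamma^\ell\mathrm{poly}(\ell)$. For $\delta\in(0,1)$, put
$\Omega_\delta=\{x\in\Omega:|z_x|<1-\delta\}$.
\end{definition}

For $\eps\in(0,1)$, an \emph{$\eps$-approximation} of $a\ne0$ is a number
$\hat a$ with $|\hat a/a-1|\le\eps$. We assume $2M\ge\delta\eps$, since otherwise
$1$ is already an $\eps$-approximation of $f(x)$.

\begin{lemma}[Barvinok's interpolation~\cite{Bar16}]\label{lem:barvinok}
Let $f$ be $M$-zero-free on a $\gamma$-good region $\Omega$, with $f(0)$ known.
Suppose that, for every $L$, the coefficients of $\log f$ of orders $1,\dots,L$
can be computed in time $\tO(nB^L)$, where $B\le\mathrm{poly}(\Delta)$. Then, for
$x\in\Omega_\delta$, an $\eps$-approximation of $f(x)$ can be computed in time
$\tO\bigl(n(\frac{M}{\delta\eps})^C\bigr)$, for any fixed choice of $C=O(\log 2\Delta)$
with $C\ge\frac1\delta\ln\max\{B,\gamma\}$.
\end{lemma}

\begin{proof}
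The function $g=(\log f)\circ h_x=\sum_j g_jz^j$ is bounded by $M$ on
$\mathbb D$, so $|g_j|\le M$ by Cauchy's estimate. For
$L=\lfloor\frac1\delta\ln\frac{2M}{\delta\eps}\rfloor$,
\[
  \Bigl|\log f(x)-\sum_{j=0}^L g_jz_x^j\Bigr|
  \le\frac M\delta(1-\delta)^{L+1}\le\frac\eps2 .
\]
As $\e^{\eps/2}-1\le\eps$, we may output $f(0)\exp(\sum_{j=1}^Lg_jz_x^j)$.
Because $h_x(0)=0$, we obtain $g_1,\dots,g_L$ by composing the two truncated
series. The time is $\tO(n\max\{B,\gamma\}^L)$. Finally,
$\max\{B,\gamma\}^L\le 2^C(\frac{M}{\delta\eps})^C$ and
$2^C\le\mathrm{poly}(\Delta)$.
\end{proof}

\section{Approximation of Zero-Free Functions}

We use only two properties of a partition function.

\begin{definition}[admissibility]\label{def:adm}
Let $G=(V,E)$ be a graph and let $\alpha\ge1$. A family $(f_U)_{U\subseteq V}$ of
power series with constant term $1$ is \emph{$\alpha$-admissible} if:
\begin{enumerate}
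\item[(a)] $f_{A\cup B}=f_Af_B$ whenever $A$ and $B$ are separated;
\item[(b)] for every $\ell\ge1$, the function $U\mapsto[z^\ell]f_U$ has degree at
most $\alpha\ell$.
\end{enumerate}
\end{definition}

Note that (a) forces $f_\varnothing=1$. Throughout, put $\kappa=\e(\Delta+1)$.

\begin{theorem}[efficient coefficient computing]\label{thm:main}
Let $(f_U)$ be $\alpha$-admissible on $G=(V,E)$, let $L\ge1$, and put
$K=\lfloor\alpha L\rfloor$. Then
\begin{equation}\label{eq:formula}
  \log f_V\equiv\sum_{S\in\Conn_K}w(S)\log f_S\pmod{z^{L+1}},
  \qquad
  w(S)=\sum_{j=0}^{K-|S|}(-1)^j\binom{|\partial S|}{j}.
\end{equation}
If each $f_S\bmod z^{L+1}$ with $S\in\Conn_K$ can be computed in time
$\tau\ge1$, then $\log f_V\bmod z^{L+1}$ can be computed in time
$\tO(|V|\kappa^K\tau)$.
\end{theorem}

We prove this in Section~\ref{sec:coeff}. First we deduce the theorems
of~\cite{YYZ22}.

\subsection{Quantum partition functions}
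A \emph{tensorized measurement} is a nonzero operator $\Op=\bigotimes_v\Op_v$
with one positive semidefinite factor for each site. Put
$Z_{H,\Op}(\beta)=\Tr[\exp(-\beta H)\Op]$, so that $Z_{H,I}=Z_H$. We merge all
scalar terms of $H$ into one, so a $(k,d)$-Hamiltonian has $m\le dn+1$ terms.

\begin{theorem}\label{thm:quantum}
Let $\Omega$ be $\gamma$-good and let $\delta\in(0,1)$. There is a deterministic
algorithm with the following guarantee. Its input is a $(k,d)$-Hamiltonian $H$ on
$n$ sites, a tensorized measurement $\Op$, a point $\beta\in\Omega_\delta$, and
$\eps\in(0,1)$. If $Z_{H,\Op}/\Tr[\Op]$ is $M$-zero-free on $\Omega$, it returns
an $\eps$-approximation of $Z_{H,\Op}(\beta)$ in time
\[
  \tO\Bigl(n\Bigl(\frac{M}{\delta\eps}\Bigr)^C\Bigr),
  \qquad C=\frac1\delta\ln\max\{2\e kd\,q^{2k},\gamma\}.
\]
\end{theorem}

Since $k\le q^k$, this $C$ is smaller than the exponent
$\frac1\delta\ln(8\e d(2q^{3k}+\gamma))$ of~\cite[Theorem~3.6]{YYZ22}.

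\begin{proof}
Let $G$ be the graph on $[m]$ that joins two terms when they act on a common
site. Its degrees are at most $\Delta=kd$, so $\kappa\le2\e kd$. The operator
$\rho=\Op/\Tr[\Op]$ is a tensor product of one-site operators of trace $1$. For
$U\subseteq[m]$ define
\[
  H_U=\sum_{j=1}^m y_jH_j,\qquad f_U(z)=\Tr[\exp(-zH_U)\rho].
\]
This family is $1$-admissible. If $A$ and $B$ are separated, then $H_A$ and $H_B$
act on disjoint sets of sites, so both the exponential and the trace factorize.
This is (a). For (b), note that
\[
  [z^\ell]f_U=\frac{(-1)^\ell}{\ell!}\,
  \Tr\Bigl[\Bigl(\sum_{j}y_jH_j\Bigr)^{\ell}\rho\Bigr]
\]
is a polynomial of degree at most $\ell$ in the $y_j$.

If $|S|\le L$, then $H_S$ acts on at most $kL$ sites, and the other sites
contribute a factor $1$ to the trace. We may therefore work with matrices of
dimension at most $q^{kL}$. Each row of $H_S$ has at most $Lq^k$ nonzero entries,
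so $H_S\rho,H_S^2\rho,\dots,H_S^L\rho$ and their traces can be computed in time
$\tau=\tO(q^{2kL})$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:barvinok} applies
to $f_{[m]}$ with $B=2\e kd\,q^{2k}$. Multiply its output by
$\Tr[\Op]=\prod_v\Tr[\Op_v]$.
\end{proof}

\subsection{Bounded functions on dependency graphs}
We recall the abstract setting of~\cite[Definition~3.1]{YYZ22}, writing $b$ for
the parameter called $\beta$ there. Let $\mathcal G$ be a class of vertex-labeled
graphs, called \emph{dependency graphs}, that is closed under taking induced
subgraphs. Assign to each $G\in\mathcal G$ an entire function $f_G$ with
$f_G(0)>0$, multiplicatively over disjoint unions. For $\alpha,b\ge1$, the
assignment is \emph{$(\alpha,b)$-bounded} if
\begin{equation}\label{eq:bounded}
  [z^\ell]f_G=\sum_{W\subseteq V(G)}\lambda_{G[W],\ell}\qquad(\ell\ge1),
\end{equation}
where $\lambda_{G[W],\ell}$ vanishes for $|W|>\alpha\ell$ and is computable in
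time $b^\ell\mathrm{poly}(\ell)$. The invariance under isomorphism assumed
in~\cite{YYZ22} will not be needed.

\begin{theorem}[{\cite[Theorems~3.2 and~3.5]{YYZ22}}]\label{thm:abstract}
Fix an $(\alpha,b)$-bounded assignment and a $\gamma$-good region $\Omega$. Given
$G\in\mathcal G$ with $n$ vertices and degrees at most $\Delta$, together with
$f_G(0)$, one can deterministically compute:
\begin{enumerate}
\item the coefficients of $\log f_G$ of orders $1,\dots,L$, in time
$\tO\bigl(n(8\e\Delta)^{\alpha L}b^L\bigr)$;
\item an $\eps$-approximation of $f_G(x)$ for $x\in\Omega_\delta$, provided $f_G$
is $M$-zero-free on $\Omega$, in time
$\tO\bigl(n(\frac{M}{\delta\eps})^C\bigr)$ with
$C=\frac\alpha\delta\ln(8\e\Delta(b+\gamma))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from part (1) and Lemma~\ref{lem:barvinok}. For part (1),
suppose that all constant terms are $1$. By~\eqref{eq:bounded},
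\[
  [z^\ell]f_{G[U]}=\sum_{|W|\le\alpha\ell}\lambda_{G[W],\ell}\prod_{v\in W}y_v ,
\]
so the family $f_U=f_{G[U]}$ is $\alpha$-admissible. The same equation computes
$f_S\bmod z^{L+1}$ for $S\in\Conn_K$ in time $\tau=\tO(2^Kb^L)$.
Theorem~\ref{thm:main} now gives time $\tO(n(4\e\Delta)^{\alpha L}b^L)$. Other
constant terms are handled by Proposition~\ref{prop:const}.
\end{proof}

The proof in~\cite{YYZ22} covers only constant term $1$, which its form of
Newton's identity (Lemma~2.4 there) presupposes and all its applications satisfy.
Appendix~\ref{app:const} is included only because the statement in~\cite{YYZ22}
permits other constant terms. In that case $f_G(0)$ is a necessary input even for
part (1), as the linear coefficient of $\log(c+z)$ shows.

\section{Efficient Coefficient Computing}\label{sec:coeff}

Let $\mathbf U$ contain each vertex of $G$ independently with probability $t$. A
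connected set $S$ is a component of $G[\mathbf U]$ exactly when $\mathbf U$
contains $S$ and avoids $\partial S$. Hence
\begin{equation}\label{eq:perc}
  \mathbf{Pr}\bigl[S\text{ is a component of }G[\mathbf U]\bigr]
  =t^{|S|}(1-t)^{|\partial S|}.
\end{equation}

\begin{lemma}\label{lem:count}
Each vertex lies in at most $\kappa^K$ members of $\Conn_K$.
\end{lemma}

\begin{proof}
For the sets $S\in\Conn_K$ containing a given vertex, the events
in~\eqref{eq:perc} are disjoint. At $t=1/(\Delta+1)$, each has probability at
least $(t(1-t)^\Delta)^K\ge\kappa^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $1\le\ell\le L$, and put
\[
  g(U)=[z^\ell]\log f_U,\qquad P(t)=\mathbf E[g(\mathbf U)].
\]
We look at $P$ in two ways.

By~\eqref{eq:log}, $g(U)$ is a fixed linear combination of products
$\prod_i[z^{\ell_i}]f_U$ with $\ell_i\ge1$ and $\sum_i\ell_i=\ell$. By (b), $g$
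therefore has degree at most $\lfloor\alpha\ell\rfloor\le K$. The monomial
$\prod_{v\in W}y_v$ has expectation $t^{|W|}$, so $P$ is a polynomial of degree
at most $K$. Thus
\begin{equation}\label{eq:first}
  g(V)=P(1)=\sum_{i=0}^K[t^i]P .
\end{equation}

By (a), $g(U)$ is the sum of $g(S)$ over the components $S$ of $G[U]$. Taking
expectations and using~\eqref{eq:perc},
\begin{equation}\label{eq:second}
  P(t)=\sum_{S\text{ connected}}t^{|S|}(1-t)^{|\partial S|}\,g(S).
\end{equation}
The coefficients of $t^0,\dots,t^K$ in $t^{|S|}(1-t)^{|\partial S|}$ add up to
$w(S)$ if $|S|\le K$, and to $0$ otherwise. Substituting~\eqref{eq:second}
into~\eqref{eq:first} proves~\eqref{eq:formula}.

To evaluate~\eqref{eq:formula}, list $\Conn_K$ in order of size. Start with the
singletons, extend each listed set by one neighbor in all possible ways, and
remove duplicates by sorting. Every connected set is reached, because deleting a
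leaf of a spanning tree preserves connectivity. By Lemma~\ref{lem:count}, there
are at most $|V|\kappa^K$ sets and the listing takes time $\tO(|V|\kappa^K)$. For
each set, computing $w(S)$ and $\log f_S\bmod z^{L+1}$ takes time $\tO(\tau)$.
\end{proof}

\section{Applications}

The applications in~\cite{YYZ22} concern induced subgraph counts, Boolean
constraint satisfaction, and estimation and sampling at high temperature. They
use the main theorems only through their statements, so
Theorems~\ref{thm:quantum} and~\ref{thm:abstract} can be substituted. We give two
small instances of~\eqref{eq:formula} that can be checked by hand.

\emph{Independent sets.} Let $f_U$ be the independence polynomial of $G[U]$, and
take $\alpha=1$ and $L=2$. A vertex $v$ has weight $1-\deg v$ and an edge has
weight $1$. Modulo $z^3$, the formula gives
\[
  \log f_V\equiv(|V|-2|E|)\log(1+z)+|E|\log(1+2z)
  \equiv|V|z-\bigl(\tfrac12|V|+|E|\bigr)z^2 .
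\]
This agrees with $f_V=1+|V|z+\bigl(\binom{|V|}2-|E|\bigr)z^2+\cdots$.

\emph{Spin chains.} Let $G$ be the path on $[m]$, with $\alpha=1$ and
$2\le L\le m$. Intervals of size $L$ have weight $1$, intervals of size $L-1$
with two neighbors have weight $-1$, and all other weights vanish. We recover the
familiar one-dimensional formula
\[
  \log f_{[m]}\equiv\sum_{j=1}^{m-L+1}\log f_{\{j,\dots,j+L-1\}}
  -\sum_{j=2}^{m-L+1}\log f_{\{j,\dots,j+L-2\}}\pmod{z^{L+1}}.
\]

\appendix

\section{Other Constant Terms}\label{app:const}

This appendix is not needed for Theorem~\ref{thm:quantum} or for any case that
the proof in~\cite{YYZ22} covers. Given $f_G(0)$, the proposition below
determines $f_G\bmod z^{L+1}$, and so completes Theorem~\ref{thm:abstract} for
arbitrary constant terms. The auxiliary function $F$ in its proof is the vacancy
interpolation that also appears in~\cite{YZ26}.

\begin{proposition}\label{prop:const}
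For every $(\alpha,b)$-bounded assignment, the coefficients of $f_G$ of orders
$1,\dots,L$ can be computed in time $\tO(n(8\e\Delta)^{\alpha L}b^L)$, without
knowing any constant term.
\end{proposition}

\begin{proof}
Work in $R=\mathbb C[z]/(z^{L+1})$ and put $K=\lfloor\alpha L\rfloor$. Write
$f_U=f_{G[U]}=c_U+r_U$, where $c_U$ is the constant term. By~\eqref{eq:bounded},
$r_U$ has degree at most $K$ as a function of $U$ and is computable in time
$\tO(2^{|U|}b^L)$. We want $r_V$.

By multiplicativity, the numbers $c'_S=c_S$, for $S\in\Conn_K$, satisfy the
linear equation
\begin{equation}\label{eq:pair}
  c'_Sr_T+c'_Tr_S=r_{S\cup T}-r_Sr_T
\end{equation}
for all separated $S,T\in\Conn_K$. For any other numbers $c'_S$, put
$\eta_S=c'_S-c_S$. Then~\eqref{eq:pair} says that $\eta_Sr_T+\eta_Tr_S=0$. We use
the following observation.
\begin{itemize}
\item[$(*)$] If every pair in a collection of sets satisfies this relation, then
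all $\eta_S$ vanish, or all $r_S$ vanish, or $(\eta_S,r_S)=(0,0)$ for all but at
most two of the sets.
\end{itemize}
Indeed, a set with $\eta_S=0\ne r_S$ forces the first alternative, and a set with
$r_S=0\ne\eta_S$ forces the second. Otherwise the sets with
$(\eta_S,r_S)\ne(0,0)$ give nonzero elements $r_S/\eta_S$, any two of which sum
to zero. There cannot be three such elements.

\emph{Step 1: find $c'$ satisfying~\eqref{eq:pair} whenever $|S|+|T|\le K$.}
Call $T\in\Conn_K$ \emph{active} if $r_T\ne0$. Greedily choose pairwise separated
active sets $T_i$, stopping once there are $K(\Delta+1)+1\ge3$ of them.

If fewer are found, every active set meets $\bigcup_i(T_i\cup\partial T_i)$,
which has $\tO(1)$ vertices. An equation with no active set is trivial. By
Lemma~\ref{lem:count}, the remaining equations with $|S|+|T|\le K$ number at most
$\sum_{j\le K}\tO(\kappa^j)\cdot n\kappa^{K-j}=\tO(n\kappa^K)$, and we solve
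them.

Otherwise every $S\in\Conn_K$ is separated from some $T_i$, because
$|S\cup\partial S|\le K(\Delta+1)$. We then solve~\eqref{eq:pair} for all
separated pairs $(S,T_i)$, regardless of size. By $(*)$, every $\eta_{T_i}$ is
zero, and hence so is every $\eta_S$. The solution is therefore $c'=c$.

In both cases we have a consistent system of $\tO(n\kappa^K)$ scalar equations.
Each is set up in time $\tO(4^Kb^L)$ and has at most two unknowns. Such a system
is solved in nearly linear time: join two unknowns when they both occur in an
equation, express the unknowns of each component through one of them along a
spanning tree, and substitute into the other equations.

\emph{Step 2: replace $c$ by $c'$.}
Put $c'_S=c_S$ for connected sets of size above $K$; the algorithm never uses
these values. Let $f'_U=\prod_S(c'_S+r_S)$, the product being over the components
$S$ of $G[U]$. We claim that $f'_U-f_U$ is a constant when $|U|\le K$. Apply
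$(*)$ to the components. In the first two alternatives the claim is clear. In the
third, all but at most two components contribute the same constant factor to
$f'_U$ and $f_U$. For one component the claim holds by definition, and for two it
is~\eqref{eq:pair}.

\emph{Step 3: apply Theorem~\ref{thm:main} in a new variable.}
Define $F_U\in R[s]$ by
\[
  F_U(s)=\sum_{W\subseteq U}s^{|W|}(1-s)^{|U\setminus W|}f'_W
        =\sum_{W\subseteq U}s^{|W|}\sum_{X\subseteq W}(-1)^{|W\setminus X|}f'_X .
\]
The first expression gives $F_U(0)=1$ and property (a). The second gives property
(b) in the variable $s$, with $\alpha=1$. The proof of Theorem~\ref{thm:main}
holds unchanged for coefficients in $R$, and $F_S$ is computable in time
$\tO(4^Kb^L)$ for $S\in\Conn_K$. After exponentiating, we obtain
$F_V\bmod s^{K+1}$ in time $\tO(n(4\kappa)^Kb^L)$.

Now drop the terms of order $z^0$. By Step 2, what remains agrees modulo
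$s^{K+1}$ with
\[
  \sum_{W\subseteq V}s^{|W|}(1-s)^{|V\setminus W|}r_W .
\]
This is the expectation of a function of degree at most $K$, so it is a
polynomial of degree at most $K$ in $s$. We therefore know it exactly, and its
value at $s=1$ is $r_V$. Since $4\kappa\le8\e\Delta$, the time bound follows.
\end{proof}

\end{document}
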